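\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{lemma}[thm]{Lemma}
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
    \newtheorem{defi}[thm]{Definition}
    \newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
    \newtheorem{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\RQ}[1]{\bbC\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
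\newcommand{\dd}{\mathbf{d}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wE}{\widetilde{E}}

\begin{document}

\title{Landau-Ginzburg potentials via the universal property of projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Labardini-Fragoso and de Laporte that expresses the Landau-Ginzburg potential of a partially compactified cluster variety through dual $F$-polynomials of projective modules over Jacobian algebras. The proof compares a quiver with potential and its premutation after erasing the mutated vertex. It uses neither mutations of representations nor triangulated categories.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The cluster algebras of Fomin-Zelevinsky \cite{FZ} have geometric counterparts, the cluster varieties $\mathcal{A}$ and $\mathcal{X}$ of Fock-Goncharov \cite{FG}, which are glued from algebraic tori according to the mutations of a quiver. Allowing the frozen variables to vanish partially compactifies $\mathcal{A}$. In the work of Gross-Hacking-Keel-Kontsevich \cite{GHKK}, this partial compactification is mirrored by a function $W$ on $\mathcal{X}$, the \emph{Landau-Ginzburg potential}, with one summand $W_\ell$ for each frozen vertex $\ell$.

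A seed in which $\ell$ is a sink is called \emph{optimized} for $\ell$, and in the chart of such a seed $W_\ell=X_\ell^{-1}$. Labardini-Fragoso and de Laporte \cite[Theorem 6.5]{LL} computed $W_\ell$ in every other chart. Their answer involves the \emph{dual $F$-polynomial} $F^\vee_M$, the generating function of the Euler characteristics of the Grassmannians of quotients of a module $M$. Our purpose is to give a simpler proof of their theorem, under the same hypotheses.

\begin{Thm}[Theorem \ref{thm:main}]
Suppose that each frozen vertex has an optimized seed. Let $Q$ be the quiver of an arbitrary seed and $S$ a non-degenerate potential on $Q$. For $\ell$ frozen, restrict $(Q,S)$ to the mutable vertices and $\ell$, and let $P(\ell)$ be the indecomposable projective at $\ell$ over the resulting Jacobian algebra. Then $P(\ell)$ is finite-dimensional, and in the chart of the given seed
$$
W_\ell=F^\vee_{P(\ell)}(X^{-1})-1=X_\ell^{-1}F^\vee_{\rad P(\ell)}(X^{-1}).
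$$
\end{Thm}

The formula is clear in an optimized seed, so everything depends on the effect of one mutation, say at $k$. The argument of \cite{LL} has four steps. A limit computation in the complete path algebra, applied to radicals of projectives, shows that the mutation of representations of Derksen-Weyman-Zelevinsky \cite{DWZ1} preserves projectives. Mutation is shown to commute with duality, which transfers this to injectives. The $E$-invariant is used to compute an entry of the $\mathbf{h}$-vector of an injective. Finally, the transformation rule \cite[Lemma 5.2]{DWZ2} for $F$-polynomials is invoked.

We erase the vertex $k$ instead. Representations of $(Q,S)$ and of its premutation then leave behind objects of one and the same kind, which we call \emph{cores}. A core $L$ carries a $2$-periodic complex
$$
\cdots\longrightarrow L_\out\xrightarrow{\ \gamma\ }L_\inn\xrightarrow{\ \delta\ }L_\out\xrightarrow{\ \gamma\ }L_\inn\longrightarrow\cdots,
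$$
and premutation merely exchanges the roles of $\gamma$ and $\delta$. The identity $\Hom(P(\ell),M)=M_\ell$ then gives the following.

\begin{Thm}[Theorem \ref{thm:proj}]
Let $\ell\neq k$. If the projective at $\ell$ is finite-dimensional before or after premutation at $k$, then the two projectives have the same core. The first is obtained from it by placing $\coker\gamma$ at $k$, and the second by placing $\coker\delta$ at $k$.
\end{Thm}

The two dual $F$-polynomials are now compared by counting subspaces in the two homology groups of such complexes. Duality, injectives, decorations, $\mathbf{g}$- and $\mathbf{h}$-vectors and the $E$-invariant do not appear. Apart from standard properties of the Euler characteristic, the proof quotes only Proposition \ref{prop:QP}, which concerns quivers with potential alone and is also part of the background of \cite{LL}.

Several ingredients are due to Derksen-Weyman-Zelevinsky. The relations in Lemma \ref{lemma:relations} are those of their triangle of linear maps \cite[\S10]{DWZ1}, and cores are a module-theoretic form of their result that premutation preserves the algebra $(1-e_k)\Lambda(Q,S)(1-e_k)$ \cite[Proposition 6.1]{DWZ1}. The count in Proposition \ref{prop:count} is, up to duality, an easy case of their proof of \cite[Lemma 5.2]{DWZ2}. We prove all that we use of these. Placing a cokernel at $k$ goes back to the reflection functors of \cite{BGP}, and functors of this kind for quivers with potential appear in \cite{BIRS} and \cite[\S4]{Mou}. Our contribution is the observation that, once the two sides are written symmetrically, a universal property identifies the projectives and nothing else is needed.

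Other approaches to parts of the theorem are known. As pointed out in \cite[\S2]{LL}, the mutation of projectives also follows from Plamondon's work on cluster categories \cite[Proposition 4.1]{P11}. Labardini-Fragoso \cite{LF25} extends it to infinite-dimensional projectives, after developing mutations of arbitrary modules. The modules $P(\ell)$ occur as boundary representations in the work of Fei, where their compatibility with mutation is \cite[Lemma 4.5]{Fei}. For finite potentials, Nagao \cite{N} obtains a mutation formula for the generating series of quotients of projectives from derived equivalences and motivic Hall algebras.

Section \ref{sec:background} fixes the notation. Section \ref{sec:proj} introduces cores and identifies the projectives, and Section \ref{sec:F} compares their dual $F$-polynomials. In Section \ref{sec:LG} we deduce the main theorem and work out an example.

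\section{Background on Jacobian algebras and dual $F$-polynomials}\label{sec:background}

\subsection{Representations and projectives}

Quivers are finite and have no loops. An arrow $c$ goes from $t(c)$ to $h(c)$, and the path $ba$ traverses $a$ first. In the complete path algebra $\RQ{Q}$, we write $e_i$ for the trivial path at $i$ and $\mm^d$ for the ideal of possibly infinite linear combinations of paths of length at least $d$.

A \emph{quiver with potential}, or \emph{QP}, is a pair $(Q,S)$ where $S\in\mm$ is a possibly infinite linear combination of cycles. Its cyclic derivatives are computed term by term from
$$
\partial_c(c_1\cdots c_d)=\sum_{i\,:\,c_i=c}c_{i+1}\cdots c_dc_1\cdots c_{i-1}.
$$
The \emph{Jacobian algebra} is $\Lambda(Q,S)=\RQ{Q}/J(S)$, where $J(S)$ is the $\mm$-adic closure of the ideal generated by all $\partial_c(S)$. The indecomposable projective at a vertex $\ell$ is $P_{(Q,S)}(\ell)=\Lambda(Q,S)e_\ell$.

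A representation of $Q$ is \emph{nilpotent} if all sufficiently long paths act on it as zero, in which case $\RQ{Q}$ acts on it. Let $\rep(Q,S)$ be the category of finite-dimensional nilpotent representations annihilated by all $\partial_c(S)$. Its objects are $\Lambda(Q,S)$-modules. For $M\in\rep(Q,S)$ and $v\in M_\ell$, we call $(M,v)$ \emph{universal} if
$$
\Hom(M,N)\longrightarrow N_\ell,\qquad f\longmapsto f(v),
$$
is bijective for every $N\in\rep(Q,S)$.

\begin{lemma}\label{lemma:universal}
Let $P=P_{(Q,S)}(\ell)$. If $P$ is finite-dimensional, then $P\in\rep(Q,S)$ and $(P,e_\ell)$ is universal. Conversely, if $(M,v)$ is universal with $v\in M_\ell$, then $P\cong M$.
\end{lemma}

\begin{proof}
Since $J(S)$ is closed, $\bigcap_d\mm^dP=0$. Hence $P$ is nilpotent if it is finite-dimensional, and the first claim follows. For the second, take any $d$ with $\mm^dM=0$. Both $(M,v)$ and $(P/\mm^dP,e_\ell)$ are universal among the objects of $\rep(Q,S)$ annihilated by $\mm^d$. So the map $P\to M$, $x\mapsto xv$, is surjective with kernel $\mm^dP$. This holds for all large $d$, so the kernel is zero.
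\end{proof}

\subsection{Mutations of quivers with potential}\label{subsec:mutation}

Let $k$ be a vertex that lies on no $2$-cycle. Throughout, $a$ ranges over the arrows of $Q$ ending at $k$, $b$ over those starting at $k$, and $c$ over the remaining ones. The quiver $\wQ$ has the same vertices as $Q$, and its arrows are
$$
c,\qquad [ba]\colon t(a)\to h(b),\qquad a^*\colon k\to t(a),\qquad b^*\colon h(b)\to k.
$$
Removing a maximal set of disjoint $2$-cycles from $\wQ$ gives the mutated quiver $\mu_k(Q)$.

Rotate the cycles of $S$ so that none starts at $k$, which does not change the cyclic derivatives, and let $[S]$ be the result of replacing each factor $ba$ by $[ba]$. The \emph{premutation} of $(Q,S)$ at $k$ is $(\wQ,\wS)$, where
$$
\wS=[S]+\sum_{a,b}[ba]a^*b^*.
$$
The \emph{mutation} $\mu_k(Q,S)$ is the reduced part of $(\wQ,\wS)$ in the sense of \cite[Theorem 4.6]{DWZ1}. A QP is \emph{non-degenerate} if neither it nor any of its iterated mutations has a $2$-cycle. The \emph{restriction} of $(Q,S)$ to a set of vertices consists of the full subquiver on that set and the terms of $S$ that lie in it. We need only the following about these notions.

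\begin{prop}\label{prop:QP}
Let $(Q,S)$ and $k$ be as above.
\begin{enumerate}
\item There is an algebra isomorphism $\Lambda(\mu_k(Q,S))\cong\Lambda(\wQ,\wS)$ that fixes every $e_i$ \cite[Propositions 3.7 and 4.5]{DWZ1}.
\item If $(Q,S)$ is non-degenerate, then $\mu_k(Q,S)$ is non-degenerate and its quiver is $\mu_k(Q)$ \cite[Proposition 7.1 and Definition 7.2]{DWZ1}.
\item Restrictions of non-degenerate QPs are non-degenerate \cite[Corollary 22]{LF09}.
\end{enumerate}
\end{prop}

\subsection{Dual $F$-polynomials}

For a finite-dimensional representation $M$, let $\Gr^{\dd}(M)$ be the projective variety of subrepresentations $U\subseteq M$ such that $M/U$ has dimension vector $\dd$. With one variable $u_i$ for each vertex, set
$$
F^\vee_M(u)=\sum_{\dd}\chi(\Gr^{\dd}(M))\,u^{\dd},\qquad u^{\dd}=\prod_iu_i^{d_i}.
$$
The Euler characteristic $\chi$ of complex varieties is additive over finite partitions into locally closed subsets. If all fibers of a morphism $Y\to Z$ have Euler characteristic $x$, then $\chi(Y)=x\,\chi(Z)$; see \cite[\S4.1]{D}. The Grassmannian of subspaces of codimension $j$ in $\bbC^r$ has Euler characteristic $\binom{r}{j}$.

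\section{Behavior of projectives under premutation}\label{sec:proj}

In this section and the next, $(Q,S)$ is an arbitrary QP, $k$ is a vertex on no $2$-cycle, and $\ell\neq k$ is another vertex.

Let $Q^\circ$ be $\wQ$ with the vertex $k$ erased. Its arrows are the $c$ and the $[ba]$, and $[S]$ is a potential on it. For a nilpotent representation $L$ of $Q^\circ$, put
$$
L_\inn=\bigoplus_aL_{t(a)},\qquad L_\out=\bigoplus_bL_{h(b)},
$$
and define two linear maps by their matrices:
$$
\delta=\delta_L=\big([ba]\big)_{b,a}\colon L_\inn\to L_\out,\qquad
\gamma=\gamma_L=\big(-\partial_{[ba]}([S])\big)_{a,b}\colon L_\out\to L_\inn.
$$
A morphism $f$ of such representations induces maps $f_\inn$ and $f_\out$ that commute with $\gamma$ and $\delta$.

\begin{defi}
A \emph{core} is a finite-dimensional nilpotent representation of $Q^\circ$ on which $\gamma\delta=0$, $\delta\gamma=0$, and $\partial_c([S])=0$ for every arrow $c$ of $Q$ not incident to $k$.
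\end{defi}

Forgetting the space at $k$ turns a representation $M$ of $Q$ or of $\wQ$ into a representation $L=M^\circ$ of $Q^\circ$, where in the case of $Q$ the arrow $[ba]$ acts as $ba$. The rest of $M$ is recorded by two maps:
\begin{align*}
&L_\inn\xrightarrow{\ \alpha=(a)\ }M_k\xrightarrow{\ \beta=(b)\ }L_\out &&\text{in the case of }Q,\\
&L_\out\xrightarrow{\ \alpha=(b^*)\ }M_k\xrightarrow{\ \beta=(a^*)\ }L_\inn &&\text{in the case of }\wQ.
\end{align*}
In the other direction, a core $L$ extends to a representation $E(L)$ of $Q$ and to a representation $\wE(L)$ of $\wQ$ by means of
$$
E(L):\ \ L_\inn\xrightarrow{\ \pi\ }\coker\gamma\xrightarrow{\ \overline{\delta}\ }L_\out,
\qquad\qquad
\wE(L):\ \ L_\out\xrightarrow{\ \pi\ }\coker\delta\xrightarrow{\ \overline{\gamma}\ }L_\inn.
$$
Here $\pi$ is the projection and the bars denote induced maps. We have $E(L)^\circ=L=\wE(L)^\circ$. The goal of this section is the following result.

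\begin{thm}\label{thm:proj}
If one of $P_{(Q,S)}(\ell)$ and $P_{(\wQ,\wS)}(\ell)$ is finite-dimensional, then there is a core $L$ with
$$
P_{(Q,S)}(\ell)\cong E(L)\qquad\text{and}\qquad P_{(\wQ,\wS)}(\ell)\cong\wE(L).
$$
In particular, both are finite-dimensional.
\end{thm}

We begin by writing the two sets of Jacobian relations in matrix form.

\begin{lemma}\label{lemma:relations}
A finite-dimensional representation $M$ of $Q$ lies in $\rep(Q,S)$ if and only if $M^\circ$ is a core and
\begin{equation}\label{eq:rel}
\beta\alpha=\delta,\qquad\alpha\gamma=0,\qquad\gamma\beta=0.
\end{equation}
A finite-dimensional representation $M$ of $\wQ$ lies in $\rep(\wQ,\wS)$ if and only if $M^\circ$ is a core and
\begin{equation}\label{eq:reltilde}
\beta\alpha=\gamma,\qquad\alpha\delta=0,\qquad\delta\beta=0.
\end{equation}
In particular, $E(L)\in\rep(Q,S)$ and $\wE(L)\in\rep(\wQ,\wS)$ for every core $L$.
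\end{lemma}

\begin{proof}
Suppose first that $M$ is nilpotent, so that $M^\circ$ is too. The derivative $\partial_c(S)$, respectively $\partial_c(\wS)$, acts as $\partial_c([S])$. In the case of $Q$, the equation $\beta\alpha=\delta$ holds by the definition of $M^\circ$. Reading $[ba]$ as $ba$, the remaining derivatives
$$
\partial_b(S)=\sum_aa\,\partial_{[ba]}([S]),\qquad\partial_a(S)=\sum_b\partial_{[ba]}([S])\,b
$$
act as the components of $-\alpha\gamma$ and $-\gamma\beta$. In the case of $\wQ$, the remaining derivatives
$$
\partial_{[ba]}(\wS)=a^*b^*+\partial_{[ba]}([S]),\qquad\partial_{a^*}(\wS)=\sum_bb^*[ba],\qquad\partial_{b^*}(\wS)=\sum_a[ba]a^*
$$
act as the components of $\beta\alpha-\gamma$, $\alpha\delta$ and $\delta\beta$. Each of \eqref{eq:rel} and \eqref{eq:reltilde} implies $\gamma\delta=0$ and $\delta\gamma=0$. This proves both equivalences for nilpotent $M$.

It remains to see that $M$ is nilpotent if $M^\circ$ is a core and \eqref{eq:rel}, respectively \eqref{eq:reltilde}, holds. A path passes through $k$ by a factor $ba$ or $a^*b^*$, which acts as $[ba]$ or $-\partial_{[ba]}([S])$. The latter is a combination of paths of $Q^\circ$ from $h(b)$ to $t(a)$, and these have positive length because $k$ lies on no $2$-cycle. Therefore, for all $d\geq0$:
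\begin{equation}\label{eq:paths}
\text{a path of length $\geq 2d$ with neither endpoint at $k$ acts as an element of $\mm^d\subseteq\RQ{Q^\circ}$.}
\end{equation}
Every path of length $2d+2$ contains such a path, so it acts as zero when $d$ is large.
\end{proof}

The exchange
\begin{equation}\label{eq:exchange}
\inn\longleftrightarrow\out,\qquad\gamma\longleftrightarrow\delta
\end{equation}
swaps \eqref{eq:rel} with \eqref{eq:reltilde} and $E$ with $\wE$. This lets us treat the two sides at once.

\begin{lemma}\label{lemma:extend}
Let $L$ be a core and $M\in\rep(Q,S)$. Every morphism $f\colon L\to M^\circ$ extends uniquely to a morphism $E(L)\to M$. The same holds for $\wE(L)$ and $M\in\rep(\wQ,\wS)$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the maps of $M$. An extension is a linear map $f_k\colon\coker\gamma_L\to M_k$ such that $f_k\pi=\alpha f_\inn$ and $\beta f_k=f_\out\overline{\delta}$. The first equation has exactly one solution, since $\alpha f_\inn\gamma=\alpha\gamma f_\out=0$. This solution satisfies the second, since $\beta f_k\pi=\delta f_\inn=f_\out\overline{\delta}\pi$ and $\pi$ is surjective. For $\wE(L)$, apply \eqref{eq:exchange}.
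\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $P$ be one of the two projectives and assume that it is finite-dimensional. By Lemmas \ref{lemma:universal} and \ref{lemma:relations}, $L=P^\circ$ is a core. It contains the generator $v=e_\ell$ of $P$ because $\ell\neq k$. We claim that
$$
\Hom(L,N)\longrightarrow N_\ell,\qquad f\longmapsto f(v),
$$
is bijective for every core $N$. It is injective because, by \eqref{eq:paths} with $d=0$, the vector $v$ generates $L$. For surjectivity, let $M$ be whichever of $E(N)$ and $\wE(N)$ is a module over the same algebra as $P$. Any $w\in N_\ell=M_\ell$ is the image of $v$ under a morphism $P\to M$, and forgetting $k$ gives a morphism $L\to N$ that sends $v$ to $w$.

By Lemma \ref{lemma:extend} and the claim, restriction and evaluation at $v$ give bijections
$$
\Hom(E(L),M)\cong\Hom(L,M^\circ)\cong M_\ell
$$
for all $M\in\rep(Q,S)$, and likewise for $\wE(L)$ and all $M\in\rep(\wQ,\wS)$. So $(E(L),v)$ and $(\wE(L),v)$ are both universal, and Lemma \ref{lemma:universal} finishes the proof.
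\end{proof}

\begin{remark}
Although we do not need it, Theorem \ref{thm:proj} also recovers \cite[Theorem 2.1]{LL}, which says that mutation of representations at $k$ sends a finite-dimensional $P_{(Q,S)}(\ell)$ to $P_{\mu_k(Q,S)}(\ell)$. In the form recalled in \cite[\S1.3]{LL}, the premutation of an undecorated representation has the space $\coker\beta\oplus(\ker\alpha/\image\gamma)$ and the decoration $\ker\beta/(\ker\beta\cap\image\alpha)$ at $k$. For $E(L)$, the map $\alpha$ is surjective with kernel $\image\gamma$, so these are $\coker\delta$ and $0$. Our $\gamma$ is the negative of the one used there, so the two new maps are $-\pi$ and $-\overline{\gamma}$. Multiplication by $-1$ at $k$ identifies the result with $\wE(L)$, and one concludes by Proposition \ref{prop:QP}(1).
\end{remark}

\section{Behavior of dual $F$-polynomials under mutation}\label{sec:F}

Write $\#(i\to j)$ for the number of arrows of $Q$ from $i$ to $j$, and set
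\begin{equation}\label{eq:u}
u_k'=u_k^{-1},\qquad u_i'=u_i\,(1+u_k)^{\#(i\to k)}\,(1+u_k^{-1})^{-\#(k\to i)}\quad\text{for }i\neq k.
\end{equation}

\begin{prop}\label{prop:count}
Every core $L$ satisfies $F^\vee_{\wE(L)}(u')=F^\vee_{E(L)}(u)$.
\end{prop}

\begin{proof}
For a dimension vector $\dd$ of $Q^\circ$, put $d_\inn=\sum_ad_{t(a)}$ and $d_\out=\sum_bd_{h(b)}$. Partition $\Gr^{\dd}(L)$ into the sets
$$
Z_{\dd,p,q}=\{U\in\Gr^{\dd}(L)\mid\rank\gamma_{L/U}=p,\ \rank\delta_{L/U}=q\}.
$$
They are locally closed, being rank loci of maps between vector bundles.

Forgetting $k$ maps each Grassmannian of $E(L)$ to one of $L$. The subrepresentations of $E(L)$ lying over $U\in Z_{\dd,p,q}$ are given by the subspaces $K/\image\gamma$ of $\coker\gamma$ with
$$
U_\inn+\image\gamma\ \subseteq\ K\ \subseteq\ \delta^{-1}(U_\out).
$$
Modulo $U_\inn$, the two bounds become $\image\gamma_{L/U}$ and $\ker\delta_{L/U}$. Thus $K$ corresponds to an arbitrary subspace of the homology $\ker\delta_{L/U}/\image\gamma_{L/U}$, which has dimension $d_\inn-p-q$. If that subspace has codimension $j$, then the quotient of $E(L)$ has dimension $\dim L_\inn/K=q+j$ at $k$. For fixed $j$, the fiber over $U$ is therefore a Grassmannian with Euler characteristic $\binom{d_\inn-p-q}{j}$. Summing over $j$ gives the first formula below, and the exchange \eqref{eq:exchange} gives the second:
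\begin{align}
F^\vee_{E(L)}(u)&=\sum_{\dd,p,q}\chi(Z_{\dd,p,q})\,u^{\dd}\,u_k^{q}\,(1+u_k)^{d_\inn-p-q},\label{eq:F}\\
F^\vee_{\wE(L)}(u')&=\sum_{\dd,p,q}\chi(Z_{\dd,p,q})\,(u')^{\dd}\,(u_k')^{p}\,(1+u_k')^{d_\out-p-q}.\label{eq:Ftilde}
\end{align}
By \eqref{eq:u}, $(u')^{\dd}=u^{\dd}(1+u_k)^{d_\inn}(1+u_k')^{-d_\out}$. Hence
$$
(u')^{\dd}(u_k')^{p}(1+u_k')^{d_\out-p-q}
=u^{\dd}(1+u_k)^{d_\inn}\,u_k^{-p}\,(1+u_k^{-1})^{-p-q}
=u^{\dd}\,u_k^{q}\,(1+u_k)^{d_\inn-p-q},
$$
and the two sums agree term by term.
\end{proof}

\begin{thm}\label{thm:invariance}
If one of $P=P_{(Q,S)}(\ell)$ and $P'=P_{\mu_k(Q,S)}(\ell)$ is finite-dimensional, then so is the other, and $F^\vee_{P'}(u')=F^\vee_P(u)$.
\end{thm}

\begin{proof}
The isomorphism of Proposition \ref{prop:QP}(1) identifies $P'$ with $P_{(\wQ,\wS)}(\ell)$, preserving submodules and dimension vectors. Now apply Theorem \ref{thm:proj} and Proposition \ref{prop:count}.
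\end{proof}

\section{Cluster varieties and their Landau-Ginzburg potentials}\label{sec:LG}

\subsection{Definition of the potential}

We use the conventions of \cite{LL}. Consider quivers without $2$-cycles on the vertices $1,\ldots,m$, of which $1,\ldots,n$ are \emph{mutable} and the others \emph{frozen}. Arrows between frozen vertices are discarded. Let $\mathbb{T}_n$ be the $n$-regular tree, with the edges at each vertex labeled $1,\ldots,n$. Attach such a quiver $Q(t)$ to every $t\in\mathbb{T}_n$, so that $Q(t')=\mu_k(Q(t))$ whenever $t$ and $t'$ are joined by an edge labeled $k$.

The cluster variety $\mathcal{X}$ is glued from the tori $\mathcal{X}_t=\operatorname{Spec}\bbC[X_1(t)^{\pm1},\ldots,X_m(t)^{\pm1}]$. Along an edge as above, the gluing is
\begin{equation}\label{eq:X}
X_k(t')=X_k(t)^{-1},\qquad X_i(t')=X_i(t)\big(1+X_k(t)^{-\operatorname{sgn}(b_{k,i})}\big)^{-b_{k,i}}\quad\text{for }i\neq k,
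\end{equation}
where $b_{k,i}=\#(i\to k)-\#(k\to i)$ in $Q(t)$. At most one of these two counts is non-zero, so \eqref{eq:X} is exactly \eqref{eq:u} for $u_i=X_i(t)^{-1}$ and $u_i'=X_i(t')^{-1}$.

\begin{defi}[{\cite{GHKK}, \cite[Definition 6.2]{LL}}]
A vertex $t\in\mathbb{T}_n$ is \emph{optimized} for a frozen vertex $\ell$ if no arrow of $Q(t)$ starts at $\ell$. Given an optimized $t_\ell$ for each frozen $\ell$, let $W_\ell$ be the rational function $X_\ell(t_\ell)^{-1}$ on $\mathcal{X}$. The \emph{Landau-Ginzburg potential} is $W=W_{n+1}+\cdots+W_m$.
\end{defi}

\subsection{The potential in an arbitrary chart}

\begin{thm}[{\cite[Theorem 6.5]{LL}}]\label{thm:main}
Suppose that each frozen vertex $\ell$ has an optimized $t_\ell\in\mathbb{T}_n$. Fix $t\in\mathbb{T}_n$ and a non-degenerate potential $S$ on $Q=Q(t)$. For $\ell$ frozen, let $(Q^\ell,S^\ell)$ be the restriction of $(Q,S)$ to $I=\{1,\ldots,n,\ell\}$, and let $P(\ell)=P_{(Q^\ell,S^\ell)}(\ell)$. Then $P(\ell)$ is finite-dimensional and
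$$
W_\ell|_{\mathcal{X}_t}=F^\vee_{P(\ell)}\big(X(t)^{-1}\big)-1=X_\ell(t)^{-1}\,F^\vee_{\rad P(\ell)}\big(X(t)^{-1}\big),
$$
where $X(t)^{-1}=(X_i(t)^{-1})_{i\in I}$.
\end{thm}

\begin{proof}
Let $t=s_0,s_1,\ldots,s_r=t_\ell$ be the path from $t$ to $t_\ell$ in $\mathbb{T}_n$. Its edge labels are mutable, so they lie in $I\setminus\{\ell\}$. By Proposition \ref{prop:QP}(2) and (3), we can mutate $(Q^\ell,S^\ell)$ along this path. The quiver obtained at $s_j$ is the full subquiver of $Q(s_j)$ on $I$, since quiver mutation at a vertex of $I$ commutes with restriction to $I$. Let $P_j$ be the projective at $\ell$ for the QP obtained at $s_j$, so that $P_0=P(\ell)$.

No arrow of $Q(s_r)$ starts at $\ell$. Hence $P_r$ is the simple module at $\ell$, and $F^\vee_{P_r}(u)=1+u_\ell$. Applying Theorem \ref{thm:invariance} to each edge of the path, from the last to the first, shows that every $P_j$ is finite-dimensional and that
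$$
F^\vee_{P_0}\big(X(s_0)^{-1}\big)=\cdots=F^\vee_{P_r}\big(X(s_r)^{-1}\big)=1+X_\ell(t_\ell)^{-1}=1+W_\ell
$$
as rational functions on $\mathcal{X}$. This is the first equality.

The proper submodules of $P(\ell)$ are exactly the submodules of $\rad P(\ell)$, and $P(\ell)/\rad P(\ell)$ is the simple module at $\ell$. Therefore $F^\vee_{P(\ell)}(u)=1+u_\ell F^\vee_{\rad P(\ell)}(u)$, which is the second equality.
\end{proof}

\begin{remark}
The proof treats $W_\ell$ only as a rational function. Every $Q(t)$ has a non-degenerate potential over $\bbC$ \cite[Corollary 7.4]{DWZ1}, so it also shows that $W_\ell$ is regular on $\mathcal{X}$ and independent of the choice of $t_\ell$.
\end{remark}

\begin{ex}
Let $Q$ be the triangle with arrows $x\colon3\to1$, $y\colon1\to2$ and $z\colon2\to3$, let $\ell=3$ be its only frozen vertex, and take $S=zyx$. The projective $P(3)$ has basis $e_3,x$, so $F^\vee_{P(3)}=1+u_3+u_3u_1$. The quiver $\mu_1(Q)$ is $2\to1\to3$, which is optimized for $3$, and \eqref{eq:X} gives $W_3=X_3^{-1}(1+X_1^{-1})$, as Theorem \ref{thm:main} predicts.

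Now mutate $Q$ at $k=2$. The core $L=P(3)^\circ$ has $L_\inn=\bbC x$ and $L_\out=\bbC e_3$, with $\gamma$ bijective and $\delta=0$. Thus $\wE(L)$ has the line $\coker\delta$ at the vertex $2$. It is the projective at $3$ for $\mu_2(Q)$, which is the quiver $3\to2\to1$. The three quotients of $L$ give the three terms of \eqref{eq:Ftilde}, and these match the terms of \eqref{eq:F} one by one:
$$
1=1,\qquad u_3'(1+u_2')=u_3,\qquad u_3'u_1'u_2'=u_3u_1.
$$
\end{ex}

\end{document}
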